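\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Om}{\Omega^{\mathrm{Spin}}_n}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{The Yamabe invariant is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 4$ we construct a finitely presented torsion-free group $\Gamma$ of integer matrices such that no algorithm decides whether a closed spin $n$-manifold with fundamental group $\Gamma$ carries a metric of positive scalar curvature. On these manifolds the smooth Yamabe invariant cannot even be approximated. In dimension $4$, for example, no algorithm determines it up to an error of $19$. Since $\Gamma$ is fixed and has solvable word problem, the difficulty does not lie in identifying the fundamental group.
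\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

Let $M$ be a closed manifold of dimension $n\geq 3$, and write $s^g$ for the scalar curvature of a metric $g$. The \emph{conformal Yamabe constant} and the \emph{smooth Yamabe invariant} are
\[
\mu(M,g):=\inf_{h\in[g]}\frac{\int_M s^h\,dv^h}{\operatorname{vol}(M,h)^{(n-2)/n}},
\qquad
\sigma(M):=\sup_g\mu(M,g).
\]
The number $\sigma(M)$ is positive exactly when $M$ has a metric of positive scalar curvature. Two basic problems of the subject are to classify the manifolds with $\sigma(M)>0$ and to compute $\sigma(M)$.

Surgery has given effective answers to parts of these problems.
\begin{itemize}
\item By Gromov--Lawson \cite{GL} and Stolz \cite{St}, characteristic numbers decide whether $\sigma(M)>0$ when $M$ is simply connected and $n\geq5$.
\item For spin manifolds of dimension $n\geq5$ with fundamental group $\Gamma$, the answer depends only on the class of $M$ in $\Om(B\Gamma)$, see \cite{RS}. The classification is therefore pursued one group at a time.
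\item Ammann, Dahl and Humbert \cite{ADH1} proved that
\begin{equation}\label{surg}
\sigma(N)\geq\min\{\sigma(M),\Lambda_{n,k}\}
\end{equation}
if $N$ arises from $M$ by a surgery of dimension $k\leq n-3$. Here $\Lambda_{n,k}>0$ and $\Lambda_{n,0}=\sigma(S^n)$. We put $\Lambda_n:=\min_k\Lambda_{n,k}$. Their estimates in \cite{ADH2} give $\Lambda_4\geq38.9$ and $\Lambda_5>45.1$.
\end{itemize}

We show that neither problem has an algorithmic solution in any dimension $n\geq4$, even for one fixed linear fundamental group. The simplicial volume of $M$ is denoted by $\|M\|$.

\begin{theorem}\label{main}
Let $n\geq4$. There are a finitely presented torsion-free subgroup $\Gamma$ of some $\SL_d(\mZ)$, and a finitely presented group $Q$ with unsolvable word problem, with the following property. For every $C>0$ there is an algorithm which turns a word $w$ in the generators of $Q$ into a closed connected spin $n$-manifold $M_w$, together with an isomorphism $\pi_1(M_w)\cong\Gamma$, such that:
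\begin{enumerate}
\item If $w=1$ in $Q$, then $M_w$ is diffeomorphic to the manifold $M_1$ of the empty word, and $\sigma(M_w)\geq\Lambda_n$.
\item If $w\neq1$ in $Q$, then $\sigma(M_w)\leq0$ and $\|M_w\|\geq C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{undec}
On the class of closed connected spin $n$-manifolds with fundamental group $\Gamma$, no algorithm decides the existence of a metric of positive scalar curvature. If $e<\Lambda_n/2$, then no algorithm computes $\sigma$ on this class up to an error $e$. One may take $e=19$ for $n=4$ and $e=22$ for $n=5$.
\end{corollary}

Section~\ref{appl} contains further consequences. No effectively checkable system of obstructions to positive scalar curvature is complete on this class. Given Gromov's integral inequality for the simplicial volume, proved in the recent preprint \cite{OAI}, the error $e$ may be arbitrarily large.

Encoding word problems in manifolds goes back to Markov \cite{Ma} and S.~P.~Novikov, see also \cite{BHP}. The closest earlier work known to us is that of Nabutovsky and Weinberger \cite{NW}. For $n\geq5$ they produce homology spheres which are either standard or have positive simplicial volume, with no algorithm to tell which. If the fundamental group is allowed to vary, then the undecidability of positive scalar curvature for $n\geq5$ follows from their method and known obstructions, and we make no claim to it. In such families one already cannot decide whether the fundamental group is trivial. In Theorem~\ref{main} the group is known in advance and consists of integer matrices, and dimension $4$ is included.

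The group $\Gamma$ is a fibre product built from a Rips construction \cite{Ri}. This way of obtaining finitely presented groups with unsolvable conjugacy problem is due to Baumslag, Bridson, Miller and Short \cite{BBMS}, and linear versions appear in \cite{Br}. We add a bounded cohomology class which detects the failure of conjugacy, and convert it into an obstruction to positive scalar curvature.

Our result concerns general procedures and gives no new individual value of $\sigma$. In particular it does not settle the question of \cite{ADH2} whether the values of $\sigma$ are dense in $(-\infty,\sigma(S^n)]$.

\section{Preliminaries}

\subsection{Notation}
Manifolds are smooth, closed and connected unless stated otherwise, and $n\geq4$. A spin manifold comes with an orientation and a spin structure. A spin $n$-manifold $Y$ and a homomorphism $f:\pi_1(Y)\to\Gamma$ define a class $[Y,f]\in\Om(B\Gamma)$. We omit $f$ if it is a given identification of $\pi_1(Y)$ with $\Gamma$. For $\omega\in H^n(\Gamma;\mR)$ we write $\langle\omega,[Y,f]\rangle$ for the value of $f^*\omega$ on the fundamental class of $Y$. This defines a homomorphism $\Om(B\Gamma)\to\mR$.

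An algorithm receives a manifold through a finite description, as in \cite{BHP}.

\subsection{Strategy of proof}
The argument has three steps.
\begin{itemize}
\item Given a manifold $A$ with fundamental group $\Gamma$ and a homomorphism $f:\pi_1(Y)\to\Gamma$, surgery on circles produces a manifold $A\#_fY$ which again has fundamental group $\Gamma$. Conjugate homomorphisms produce diffeomorphic manifolds.
\item We construct $\Gamma$, a class $\omega$ and homomorphisms $f_w$. If $w=1$ in $Q$, then $f_w$ is conjugate to $f_1$. Otherwise $\omega$ distinguishes $[Y,f_w]$ from $[Y,f_1]$.
\item We choose $A$ so that $A\#_{f_w}Y$ represents $[Y,f_w]-[Y,f_1]$. The surgery formula applies in the first case, and index theory in the second.
\end{itemize}

\subsection{Surgery on circles}\label{circles}
Let $B$ be a spin $n$-manifold and let $c_1,\dots,c_r\in\pi_1(B)$. Represent these elements by disjoint embedded circles. Each circle has two homotopy classes of normal framings compatible with the orientation. For exactly one of them the spin structure extends over the trace of the surgery. Let $B(c_1,\dots,c_r)$ be the result of surgery with these framings.

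Since $n\geq4$, homotopic embeddings of a union of circles are ambient isotopic. So the diffeomorphism type of $B(c_1,\dots,c_r)$ depends only on the conjugacy classes of the $c_i$. Both this manifold and the trace have as fundamental group the quotient of $\pi_1(B)$ by the normal closure of the $c_i$.

For fixed $B$ and fixed generators of $\pi_1(B)$, a description of $B(c_1,\dots,c_r)$ can be computed from words for the $c_i$, as in Markov's construction \cite{Ma,BHP}. One fixes a neighbourhood of a wedge of generating loops, with a trivialization of its tangent bundle inducing the spin structure, and draws the circles there. Choosing a framing then amounts to computing the class of a loop in $\pi_1(\mathrm{SO}(n))=\mZ/2$. This is the only effective construction we need.

Now let $A$ and $Y$ be spin $n$-manifolds with $\pi_1(A)=\Gamma$, and fix generators $y_1,\dots,y_r$ of $\pi_1(Y)$. We have $\pi_1(A\#Y)=\Gamma*\pi_1(Y)$. For a homomorphism $f:\pi_1(Y)\to\Gamma$ put
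\[
A\#_fY:=(A\#Y)\bigl(y_1^{-1}f(y_1),\dots,y_r^{-1}f(y_r)\bigr).
\]

\begin{lemma}\label{sum}
The natural map $\Gamma\to\pi_1(A\#_fY)$ is an isomorphism, and
\[
[A\#_fY]=[A]+[Y,f]\quad\text{in }\Om(B\Gamma).
\]
If $f'=\gamma f\gamma^{-1}$ with $\gamma\in\Gamma$, then $A\#_{f'}Y$ is diffeomorphic to $A\#_fY$.
\end{lemma}

\begin{proof}
The retraction $\mathrm{id}*f:\Gamma*\pi_1(Y)\to\Gamma$ has kernel normally generated by the elements $y_i^{-1}f(y_i)$. This gives the first claim. The corresponding map $A\#Y\to B\Gamma$ extends over the trace of the surgeries, which gives the second.

For the last claim let $D\subset A$ be the disc used in the connected sum, and take the base point in $A\setminus D$. Push $D$ around a loop by an isotopy of $A$ fixing the base point. As $A$ is oriented, we can arrange that the final diffeomorphism is the identity near $D$. Extending its restriction to $A\setminus D$ by the identity, we obtain a diffeomorphism $h$ of $A\#Y$.

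The map $h_*$ is the identity on $\Gamma$. The arc from the base point to $\partial D$ is changed by the chosen loop. So for a suitable loop we have $h_*(y)=\gamma^{-1}y\gamma$ for all $y\in\pi_1(Y)$, and then
\[
h_*\bigl(y_i^{-1}f(y_i)\bigr)=\gamma^{-1}\bigl(y_i^{-1}f'(y_i)\bigr)\gamma .
\]
A spin structure on $A\#Y$ is determined up to isomorphism by its restrictions to the two summands, and $h$ preserves both restrictions. Hence $h$ carries the framed circles for $f$ to those for $f'$, up to isotopy.
\end{proof}

Every finitely presented group $\Gamma$ is the fundamental group of a spin $(n+1)$-dimensional handlebody with one $0$-handle and otherwise only handles of index $1$ and $2$. Let $S_\Gamma$ be its boundary. It arises from $S^n$ by surgeries of dimensions $0$ and $1$. Using \eqref{surg} we get
\begin{equation}\label{SG}
\pi_1(S_\Gamma)=\Gamma,\qquad[S_\Gamma]=0,\qquad\sigma(S_\Gamma)\geq\Lambda_n .
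\end{equation}

\subsection{Two criteria for the sign of $\sigma$}

\begin{lemma}\label{pos}
Let $M$ be a spin $n$-manifold with $\pi_1(M)=\Gamma$ and $[M]=0$ in $\Om(B\Gamma)$. Then $\sigma(M\#\ell(S^2\times S^{n-2}))\geq\Lambda_n$ for some $\ell\geq0$.
\end{lemma}

\begin{proof}
The manifolds $M$ and $S_\Gamma$ are spin bordant over $B\Gamma$. For $n\geq5$ it follows that $M$ arises from $S_\Gamma$ by surgeries of dimension at most $n-3$. This is the surgery statement underlying the bordism theorem in \cite[Section~4]{RS}. By \eqref{surg} and \eqref{SG} we can take $\ell=0$.

For $n=4$, Kreck's stable classification \cite{Kr} gives a diffeomorphism
\[
M\#\ell(S^2\times S^2)\cong S_\Gamma\#\ell'(S^2\times S^2)
\]
for some $\ell,\ell'$. Adding a summand $S^2\times S^2$ is a surgery on a contractible circle, so \eqref{surg} applies again.
\end{proof}

\begin{lemma}\label{neg}
Let $M$ be a spin $n$-manifold whose fundamental group $\Gamma$ is linear. If $\langle\omega,[M]\rangle\neq0$ for some $\omega\in H^n(\Gamma;\mR)$, then $\sigma(M)\leq0$.
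\end{lemma}

\begin{proof}
Countable linear groups satisfy the strong Novikov conjecture \cite{GHW}. By Rosenberg's theorem \cite{Ro}, positive scalar curvature then forces all higher $\widehat A$-genera of $M$ to vanish. For classes of degree $n$ this says that the fundamental class of $M$ maps to zero in $H_n(\Gamma;\mQ)$, contrary to the assumption.
\end{proof}

\section{The group $\Gamma$}

\subsection{Two hyperbolic groups}
By Collins and Miller \cite{CM} there is a group
\[
Q=\langle x_1,\dots,x_m\mid r_1,\dots,r_l\rangle
\]
with unsolvable word problem and with a finite classifying complex. We take the $r_i$ non-empty and reduced.

Let $\mathcal A:=\{a_1,a_2,a_3,a_4,b,c\}$ be new letters. Let $v_1,\dots,v_T$ be a list of the words $r_i$ and of the words $x_i^{\epsilon}yx_i^{-\epsilon}$ with $\epsilon=\pm1$ and $y\in\mathcal A$. For a large integer $L$ put
\[
U_t:=bc^{tL+1}\,bc^{tL+2}\cdots bc^{(t+1)L}
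\]
and
\begin{equation}\label{pres}
G:=\bigl\langle x_1,\dots,x_m,\mathcal A\bigm|[a_1,a_2][a_3,a_4],\ v_1U_1,\dots,v_TU_T\bigr\rangle .
\end{equation}
This is the construction of Rips \cite{Ri} with a surface relator added. The relators $x_i^{\epsilon}yx_i^{-\epsilon}U_t$ show that the subgroup generated by $\mathcal A$ is normal, and the quotient by it is $Q$. Thus we have a surjection $q:G\to Q$ with finitely generated kernel.

In Appendix~\ref{app} we check that \eqref{pres} satisfies the small cancellation condition $C'(1/6)$ and that no relator is a proper power. Hence the presentation complex $K$ is aspherical, and $G$ is torsion-free and word hyperbolic, see \cite{LS,Gr2}. By the theorems of Wise \cite{Wi}, Agol \cite{Ag} and Haglund--Wise \cite{HW}, every finitely presented $C'(1/6)$ group embeds in some $\SL_d(\mZ)$. The edges $a_1,\dots,a_4$ and the $2$-cell of the first relator form a closed oriented surface $\Sigma\subset K$ of genus $2$. Let $\iota:\pi_1(\Sigma)\to G$ be the induced homomorphism.

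Next let $Z$ be a closed arithmetic hyperbolic manifold of dimension $n-2$, see \cite{Bo}. After passing to a finite cover we may assume that $Z$ is spin \cite{LR}. Put
\[
G':=\langle x_1,\dots,x_m\rangle*\pi_1(Z),
\]
where the first factor is free. This group is torsion-free and word hyperbolic. Its classifying space $K'$ is the wedge of $Z$ with $m$ circles. Let $\iota':\pi_1(Z)\to G'$ be the inclusion, and let $q':G'\to Q$ be the surjection which sends $x_i$ to $x_i$ and kills $\pi_1(Z)$.

We take $Z$ of simplest type, that is, defined by a quadratic form. Then a subgroup of finite index in $\pi_1(Z)$ embeds in a right-angled Artin group \cite{BHW}, and we may take this subgroup normal. Its preimage under the retraction $G'\to\pi_1(Z)$ is a free product of finitely many copies of it and a finitely generated free group. So this preimage also embeds in a right-angled Artin group. These groups are linear over $\mZ$ \cite{HW}, and inducing a faithful representation shows that $G'$ is linear over $\mZ$ as well.

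\subsection{The fibre product}
Define
\[
\Gamma:=\{(g,g')\in G\times G'\mid q(g)=q'(g')\}.
\]

\begin{proposition}\label{group}
The group $\Gamma$ is finitely presented and torsion-free, and it embeds in some $\SL_d(\mZ)$.
\end{proposition}

\begin{proof}
The last two properties are inherited from $G\times G'$. The first is an instance of the asymmetric 1-2-3 theorem \cite{BHMS}. It states that the fibre product of two surjections from finitely presented groups onto a group of type $F_3$ is finitely presented if at least one of the two kernels is finitely generated.
\end{proof}

Let $X:=\Sigma\times Z$, with a fixed spin structure. A word $w$ in the $x_i^{\pm1}$ defines elements of $G$, $G'$ and $Q$, all denoted by $w$. Since $q\iota$ and $q'\iota'$ are trivial, we can define
\[
f_w:\pi_1(X)\to\Gamma,\qquad f_w(y,z):=\bigl(\iota(y),\,w\,\iota'(z)\,w^{-1}\bigr).
\]
Fix finite generating sets of $\pi_1(\Sigma)$ and $\pi_1(Z)$. Fix one of $\Gamma$ which contains their images under $f_1$ and the elements $(x_i,x_i)$. The formula
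\begin{equation}\label{eff}
f_w(y,z)=(\iota(y),1)\cdot(w,w)\cdot(1,\iota'(z))\cdot(w,w)^{-1}
\end{equation}
expresses the values of $f_w$ on generators as words that are computable from $w$.

\subsection{Comparing $f_w$ to $f_1$}

\begin{proposition}\label{compare}
If $w=1$ in $Q$, then $f_w$ and $f_1$ are conjugate in $\Gamma$. Moreover, there is a class $\omega\in H^n(\Gamma;\mR)$, represented by a bounded cocycle, such that
\[
\langle\omega,[X,f_w]\rangle=
\begin{cases}1&\text{if $w=1$ in $Q$,}\\0&\text{if $w\neq1$ in $Q$.}\end{cases}
\]
\end{proposition}

\begin{proof}
If $w=1$ in $Q$, then $\gamma:=(1,w)$ lies in $\Gamma$, and $f_w=\gamma f_1\gamma^{-1}$.

Let $V:=\ell^2(Q)$ be the real Hilbert space with orthonormal basis $(\delta_u)_{u\in Q}$. The groups $G$ and $G'$ act on $V$ by left translation through $q$ and $q'$.

Lift the inclusion $\Sigma\subset K$ to an $\iota$-equivariant map $\widetilde\Sigma\to\widetilde K$, and let $e$ be the image of a positively oriented $2$-cell. Define a $G$-equivariant cellular $2$-cochain on $\widetilde K$ by $ge\mapsto\delta_{q(g)}$ and by zero on all other $2$-cells. It is a cocycle because $K$ has dimension $2$. As $K$ is aspherical, it defines a class $\beta\in H^2(G;V)$. The group $\pi_1(\Sigma)$ acts trivially on $V$, and
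\begin{equation}\label{b1}
(\iota^*\beta)[\Sigma]=\delta_1 .
\end{equation}

Give $Z$ a cell structure with one top cell. Let $\phi:\widetilde Z\to\widetilde K'$ be an $\iota'$-equivariant lift of the inclusion, and let $e'$ be the image of a positively oriented top cell. In the same way, the rule $ge'\mapsto\delta_{q'(g)}$ defines a class $\beta'\in H^{n-2}(G';V)$. The map $w\cdot\phi$ is equivariant for the homomorphism $\iota'_w:=w\iota'w^{-1}$, and it sends the chosen top cell to $we'$. Therefore
\begin{equation}\label{b2}
\bigl((\iota'_w)^*\beta'\bigr)[Z]=\delta_w .
\end{equation}

Let $p:\Gamma\to G$ and $p':\Gamma\to G'$ be the projections. Since $qp=q'p'$, they induce the same orthogonal action of $\Gamma$ on $V$. The inner product of $V$ is thus an invariant pairing, and we can form the cup product
\[
\omega:=p^*\beta\cup(p')^*\beta'\in H^n(\Gamma;\mR).
\]
Its pull-back under $f_w$ is the cross product of $\iota^*\beta$ and $(\iota'_w)^*\beta'$. By \eqref{b1} and \eqref{b2},
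\[
\langle\omega,[X,f_w]\rangle=\langle\delta_1,\delta_w\rangle_V,
\]
which is the stated formula.

Finally, Mineyev \cite{Mi} proved that every cohomology class of degree at least $2$ of a word hyperbolic group, with coefficients in an isometric Banach module, is represented by a bounded cocycle. This applies to $\beta$, and to $\beta'$ because $n-2\geq2$. The cup product of two such cocycles is bounded by the Cauchy--Schwarz inequality.
\end{proof}

\section{Conclusions}

\subsection{Proof of Theorem~\ref{main}}
The group $\Gamma$ has the required properties by Proposition~\ref{group}. Let $\kappa$ be the supremum norm of a bounded cocycle representing $\omega$. By \cite{Gr1}, every spin $n$-manifold $M$ with fundamental group $\Gamma$ satisfies
\begin{equation}\label{dual}
|\langle\omega,[M]\rangle|\leq\kappa\|M\|.
\end{equation}
Fix a positive integer $j\geq\kappa C$, and let $Y$ be the connected sum of $j$ copies of $X$. We also write $f_w:\pi_1(Y)\to\Gamma$ for the homomorphism which equals $f_w$ on each free factor. Then $[Y,f_w]=j[X,f_w]$.

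Put $A_0:=S_\Gamma\#_{f_1}(-Y)$, where $-Y$ is the opposite spin manifold. By Lemma~\ref{sum} and \eqref{SG}, the manifold $A_0\#_{f_1}Y$ has fundamental group $\Gamma$ and represents zero. Let $\ell$ be the number that Lemma~\ref{pos} provides for it, and define
\[
A:=A_0\#\ell(S^2\times S^{n-2}),\qquad M_w:=A\#_{f_w}Y .
\]
The surgery circles can be chosen to miss the summands $S^2\times S^{n-2}$. Hence $M_1\cong(A_0\#_{f_1}Y)\#\ell(S^2\times S^{n-2})$, and so $\sigma(M_1)\geq\Lambda_n$.

The manifold $A\#Y$ does not depend on $w$. By \eqref{eff} and Section~\ref{circles}, the manifold $M_w$ can therefore be computed from $w$. Lemma~\ref{sum} identifies its fundamental group with $\Gamma$ through fixed loops in $A$, and it gives
\begin{equation}\label{class}
[M_w]=[Y,f_w]-[Y,f_1].
\end{equation}

If $w=1$ in $Q$, then $f_w$ is conjugate to $f_1$ by Proposition~\ref{compare}. So $M_w\cong M_1$ by Lemma~\ref{sum}, which proves (i).

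If $w\neq1$ in $Q$, then \eqref{class} and Proposition~\ref{compare} give $\langle\omega,[M_w]\rangle=-j$. Lemma~\ref{neg} yields $\sigma(M_w)\leq0$, and \eqref{dual} yields $\|M_w\|\geq C$. This proves (ii). \qed

\subsection{Proof of Corollary~\ref{undec}}
The manifold $M_w$ has a metric of positive scalar curvature if and only if $w=1$ in $Q$, and this is undecidable.

Suppose that an algorithm returns a rational number within $e<\Lambda_n/2$ of $\sigma(M_w)$. Fix a rational $t$ with $e<t<\Lambda_n-e$. The output exceeds $t$ exactly when $w=1$ in $Q$, which would again solve the word problem. \qed

\section{Topological applications}\label{appl}

\subsection{Arbitrarily large errors}
Gromov proposed that there is a constant $a_n>0$ with
\begin{equation}\label{gromov}
\int_M\max\{-s^g,0\}^{n/2}\,dv^g\geq a_n\|M\|
\end{equation}
for all closed oriented Riemannian $n$-manifolds. A proof is given in the preprint \cite{OAI}. Only the next corollary depends on it.

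\begin{corollary}
Assume \eqref{gromov}, and let $e>0$ be arbitrary. Then no algorithm computes $\sigma$ up to an error $e$ on spin $n$-manifolds with fundamental group $\Gamma$.
\end{corollary}

\begin{proof}
Applying \eqref{gromov} to Yamabe minimizers of unit volume shows that
\[
\sigma(M_w)\leq-(a_nC)^{2/n}\qquad\text{if $w\neq1$ in $Q$.}
\]
Choose $C$ with $(a_nC)^{2/n}>2e$ and argue as for Corollary~\ref{undec}.
\end{proof}

\subsection{Incompleteness of obstructions}

\begin{corollary}
Consider any algorithm which takes a spin $n$-manifold with fundamental group $\Gamma$, and which halts only if that manifold has no metric of positive scalar curvature. Then it fails to halt on infinitely many of the inputs $M_w$ which have no such metric.
\end{corollary}

\begin{proof}
Otherwise the set of words that are non-trivial in $Q$ would be recursively enumerable. So is its complement, and the word problem would be solvable.
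\end{proof}

For example, the algorithm may search for a proof of non-existence in a sound, recursively axiomatized theory. For each such theory there is thus a manifold $M_w$ which has no metric of positive scalar curvature, although the theory cannot prove this.

\subsection{Finite quotients}
The group $\Gamma$ is residually finite. Nevertheless its finite quotients miss the obstruction.

\begin{corollary}
There is a spin $n$-manifold $M$ with $\pi_1(M)=\Gamma$ and $\sigma(M)\leq0$ such that $[M,\psi]=0$ in $\Om(BF)$ for every homomorphism $\psi$ from $\Gamma$ to a finite group $F$.
\end{corollary}

\begin{proof}
Finitely presented residually finite groups have solvable word problem. So there is a word $w$ which is non-trivial in $Q$ but trivial in every finite quotient of $Q$. Put $M:=M_w$.

Let $R:=\ker q'$ and $R_0:=\{z\in R\mid\psi(1,z)=1\}$. Then $R_0$ has finite index in $R$, and it is normal in $G'$ because $\Gamma$ surjects onto $G'$. Conjugation defines a homomorphism from $Q$ to the finite group $\operatorname{Out}(R/R_0)$, which must kill $w$. Hence $w$ acts on $R/R_0$ as conjugation by some $z_0\in R$. It follows that $\psi f_w$ is the conjugate of $\psi f_1$ by $\psi(1,z_0)$, and \eqref{class} gives $[M,\psi]=0$.
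\end{proof}

\appendix

\section{The small cancellation condition}\label{app}

Let $\lambda$ be the greatest length of the words $v_t$, and take $L\geq\max\{\lambda+2,42\}$. Each $v_t$ is reduced and begins and ends with a letter $x_i^{\pm1}$. So all relators in \eqref{pres} are cyclically reduced.

The cyclic subwords of length $2$ of $([a_1,a_2][a_3,a_4])^{\pm1}$ are pairwise distinct. No other relator contains two consecutive letters $a_i^{\pm1}$. A piece of the surface relator therefore has length at most $1$, which is less than $8/6$.

For $tL<k<(t+1)L$ the word $bc^kb$ occurs exactly once in the cyclic relators and their inverses, namely in $U_t$. Thus $v_tU_t$ is not a proper power, and it is not conjugate to another relator or to the inverse of a relator. Moreover, no piece contains $(bc^kb)^{\pm1}$.

A cyclic subword of $v_tU_t$ which contains none of the words $bc^kb$ includes at most two of the letters $b$ of $U_t$, and meets at most three of its blocks $c^k$. Its length is at most
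\[
\lambda+2+3(t+1)L\leq7tL\leq\frac{tL^2}{6}<\frac{|v_tU_t|}{6}.
\]
This proves $C'(1/6)$.

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, \emph{The virtual Haken conjecture}, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{ADH1} B.~Ammann, M.~Dahl, E.~Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{ADH2} B.~Ammann, M.~Dahl, E.~Humbert, \emph{Low-dimensional surgery and the Yamabe invariant}, arXiv:1204.1197.

\bibitem{BBMS} G.~Baumslag, M.~R.~Bridson, C.~F.~Miller III, H.~Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. \textbf{75} (2000), 457--477.

\bibitem{BHW} N.~Bergeron, F.~Haglund, D.~T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. \textbf{83} (2011), 431--448.

\bibitem{BHP} W.~W.~Boone, W.~Haken, V.~Po\'enaru, \emph{On recursively unsolvable problems in topology and their classification}, Contributions to Mathematical Logic, North-Holland, 1968, 37--74.

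\bibitem{Bo} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{Br} M.~R.~Bridson, \emph{On the subgroups of right-angled Artin groups and mapping class groups}, Math. Res. Lett. \textbf{20} (2013), 203--212.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller III, H.~Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

\bibitem{CM} D.~J.~Collins, C.~F.~Miller III, \emph{The word problem in groups of cohomological dimension $2$}, Groups St.~Andrews 1997 in Bath I, Cambridge Univ. Press, 1999, 211--218.

\bibitem{Gr1} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem{Gr2} M.~Gromov, \emph{Hyperbolic groups}, Essays in Group Theory, Springer, 1987, 75--263.

\bibitem{GL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

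\bibitem{GHW} E.~Guentner, N.~Higson, S.~Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES \textbf{101} (2005), 243--268.

\bibitem{HW} F.~Haglund, D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{LR} D.~D.~Long, A.~W.~Reid, \emph{Virtually spinning hyperbolic manifolds}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 305--313.

\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Ma} A.~A.~Markov, \emph{The insolubility of the problem of homeomorphy}, Dokl. Akad. Nauk SSSR \textbf{121} (1958), 218--220.

\bibitem{Mi} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem{NW} A.~Nabutovsky, S.~Weinberger, \emph{Variational problems for Riemannian functionals and arithmetic groups}, Publ. Math. IH\'ES \textbf{92} (2000), 5--62.

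\bibitem{OAI} OpenAI, \emph{An integral scalar curvature bound for real simplicial volume}, preprint, October 2026, github.com/openai/math.

\bibitem{Ri} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{Ro} J.~Rosenberg, \emph{$C^*$-algebras, positive scalar curvature, and the Novikov conjecture}, Publ. Math. IH\'ES \textbf{58} (1983), 197--212.

\bibitem{RS} J.~Rosenberg, S.~Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, Surveys on Surgery Theory, Vol.~2, Princeton Univ. Press, 2001, 353--386.

\bibitem{St} S.~Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{136} (1992), 511--540.

\bibitem{Wi} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\end{thebibliography}

\end{document}
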